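\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}[1]{\Delta^{ex}(#1)}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title{The typical algebraic shifting of a surface of growing genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bulavka, Nevo and Peled showed that the exterior algebraic shifting of a random Delaunay triangulation of a fixed surface is typically a homology lex-segment. They conjectured the same for uniform triangulations of a fixed orientable surface. We prove this conjecture over every field, and we allow the Euler genus $g$ to be as large as a small constant times the number $n$ of vertices. Throughout this range, the probability that the shifting is not a homology lex-segment has order $g^{1/2}n^{-3/2}$ for orientable surfaces and order $(g/n)^{1/4}$ for non-orientable ones.

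We also give a deterministic criterion: edge-width larger than $50\log_2(2g)$ forces a homology lex-segment. This is optimal up to the constant, and it extends the Delaunay theorem to all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex on $[n]$ is \emph{shifted} if replacing a vertex of a face by a smaller vertex always gives a face. Kalai's exterior algebraic shifting assigns to each complex $K$ a shifted complex $\ex K$ with the same face numbers and Betti numbers; see the survey \cite{Ka02}. It depends on a field $\F$, through its characteristic only.

In this paper a \emph{surface} $S$ is closed and connected, and $g=2-\chi(S)$ is its \emph{Euler genus}. A \emph{triangulation} is always a simplicial complex. All $n$-vertex triangulations of the sphere have the same shifting. For the torus, the projective plane and the Klein bottle several shiftings occur, and Keehn and Nevo \cite{KN} listed them in characteristic zero. Bulavka, Nevo and Peled \cite{BNP} asked which shifting is typical. Their candidate is the \emph{homology lex-segment}. For $g\ge1$, $n\ge 3g+4$ and $\beta=\dim H_2(S;\F)\in\{0,1\}$, this is the complex $\Delta(S,n)$ consisting of
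\[
[n]\ \cup\ \Big\{A\in\tbinom{[n]}2: A\le\{4,4+3g\}\Big\}\ \cup\ \Big\{A\in\tbinom{[n]}3: A\le\{1,4,5+2g-\beta\}\Big\},
\]
together with $\{2,3,4\}$ when $\beta=1$. Here $\le$ is the lexicographic order.

They proved that the Delaunay triangulation of $n$ random points on a fixed Riemannian surface has shifting $\Delta(S,n)$ asymptotically almost surely (a.a.s.), in characteristics $0$ and $2$ \cite[Theorem 1.2]{BNP}. They left the other characteristics open. They also conjectured that a uniform triangulation of a fixed orientable surface behaves in the same way over every field \cite[Conjecture 1.5]{BNP}.

Their proof contracts a fine triangulation onto a fixed one whose shifting is known. We show instead that any other shifting is caused by a small subgraph. An \emph{$h$-witness} in a triangulation is a connected subgraph with at most $26h$ edges whose regular neighborhood has Euler genus $h\ge1$ and connected boundary.

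\begin{theorem}[Small witnesses]\label{t:witness}
Let $K$ be an $n$-vertex triangulation of a surface $S$ of Euler genus $g\ge1$. If $K$ has no $h$-witness for any $1\le h\le g$, then $n\ge3g+4$ and $\ex K=\Delta(S,n)$ over every field.
\end{theorem}

Let $U_n(S)$ be uniformly distributed among the triangulations of $S$ with vertex set $[n]$. Our main result is the following.

\begin{theorem}[Concentration for uniform triangulations]\label{t:uniform}
There are absolute constants $\varepsilon,c,C>0$ with the following property. Let $S$ be a surface of Euler genus $1\le g\le\varepsilon n$, and put
\[
p(S,n)=\begin{cases} g^{1/2}n^{-3/2}&\text{if $S$ is orientable},\\ (g/n)^{1/4}&\text{otherwise}.\end{cases}
\]
Then, over every field,
\[
c\,p(S,n)\ \le\ \mathbb P\big(\ex{U_n(S)}\ne\Delta(S,n)\big)\ \le\ C\,p(S,n).
\]
The upper bound also holds for a uniformly chosen isomorphism class of $n$-vertex triangulations.
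\end{theorem}

The conjecture is the case of a fixed orientable surface. More generally, orientable surfaces show concentration for all $g\le\varepsilon n$. This range is optimal up to the value of $\varepsilon$, since the shifting contains $\{5,6\}$ whenever $3g+4>n$. For non-orientable surfaces with $g\le\varepsilon n$, the shifting is a.a.s.\ $\Delta(S,n)$ if and only if $g=o(n)$.

Theorem~\ref{t:witness} also has a deterministic consequence. The \emph{edge-width} of a triangulation is the length of a shortest non-contractible cycle.

\begin{theorem}[Logarithmic edge-width]\label{t:width}
Let $S$ be a surface of Euler genus $g\ge1$.
\begin{enumerate}
\item If every non-separating cycle of an $n$-vertex triangulation $K$ of $S$ has length greater than $50\log_2(2g)$, then $\ex K=\Delta(S,n)$ over every field.
\item If $w\ge3$ and $g\ge7^{w+1}$, then for every large $n$ some $n$-vertex triangulation $K$ of $S$ has edge-width at least $w$ and satisfies $\ex K\ne\Delta(S,n)$ over every field.
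\end{enumerate}
\end{theorem}

A set $\mathcal P$ in a Riemannian surface is \emph{$\rho$-dense} if it meets every ball of radius $\rho$. We take local general position and the radius $r_{\Del}(S)>0$ from \cite[Section 2.2]{BNP}.

\begin{corollary}[Delaunay triangulations in every characteristic]\label{c:del}
Let $S$ be a Riemannian surface of Euler genus $g\ge1$ and systole $\ell$, and let $\rho\le\min\{r_{\Del}(S),\,\ell/(100\log_2(2g))\}$. If a finite set $\mathcal P$ is $\rho$-dense and locally in general position, then $\ex{\Del(\mathcal P)}=\Delta(S,|\mathcal P|)$ over every field. For $n$ independent uniform points this conclusion holds with probability $1-O(e^{-an})$, for some $a=a(S)>0$.
\end{corollary}

To deduce Theorem~\ref{t:uniform} from Theorem~\ref{t:witness}, we compare the numbers of triangulations of different surfaces, uniformly in the genus. Budzinski and Louf \cite{BL} used the Goulden--Jackson recurrence \cite{GJ08} for such comparisons, for orientable maps with loops and multiple edges. We need them for simplicial complexes on all surfaces, and we prove the required estimates along the way.

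\medskip
{\bf Outline.} Section~\ref{s:prelim} prepares the tools on shifting and on maps. Theorem~\ref{t:witness} is proved in Section~\ref{s:stress}, and Theorem~\ref{t:width} and Corollary~\ref{c:del} in Section~\ref{s:width}. Section~\ref{s:count} contains the counting estimates, which give Theorem~\ref{t:uniform} in Section~\ref{s:uniform}. Section~\ref{s:end} records what remains open. Appendix~\ref{a:rec} derives two recurrences.

\section{Preliminaries}\label{s:prelim}

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$.

\subsection{Algebraic shifting}
Let $\F$ be the field of rational functions in $n^2$ variables $f_{iv}$ over a prime field, and let $f_i=\sum_vf_{iv}e_v\in\F^n$. The exterior face ring of a complex $K$ on $[n]$ is $\bigwedge\F^n/(e_A:A\notin K)$. A set $A$ belongs to $\ex K$ if the image of $f_A=\bigwedge_{i\in A}f_i$ in this ring is not spanned by the images of the $f_{A'}$ with $|A'|=|A|$ and $A'<A$. This is a shifted complex with the face numbers of $K$. If $\dim K=2$, then exactly $\dim H_2(K;\F)$ of its triangles avoid the vertex $1$ \cite{BK}.

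A \emph{$d$-stress} of a graph $G$ is an alternating matrix $\omega$ over $\F$, supported on the edges of $G$, with $\omega f_1=\dots=\omega f_d=0$. These are the dependencies in Kalai's hyperconnectivity matroid \cite{Ka85}. They form the annihilator of the images of the $f_i\wedge f_j$ with $i\le d$, so
\begin{equation}\label{e:stress}
\dim\{\text{$d$-stresses of }G\}=\#\{\text{edges of $\ex G$ disjoint from }[d]\}.
\end{equation}
In particular, a graph with $k\ge4$ vertices and more than $4k-10$ edges has a nonzero $4$-stress. A triangulation containing such a graph, for instance $K_6$, cannot have shifting $\Delta(S,n)$.

\medskip\noindent
{\bf Reduction to the graph.} To control the triangles of the shifting we need $\{1,3,n\}\in\ex K$. This is the area rigidity property studied in \cite{BNPvol} and \cite[Section 6]{BNP}. We include a proof. It uses a vertex order in the spirit of canonical orderings \cite{FPP}, and the contraction argument of \cite{Wh} and \cite[Lemma 3.1]{BNPvol}.

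\begin{lemma}\label{l:order}
The vertices of a surface triangulation can be ordered $v_1,\dots,v_n$ so that every initial segment induces a connected graph, $v_{n-1}v_n$ is an edge, and each $v_i$ with $i\le n-2$ has at least two later neighbors.
\end{lemma}

\begin{proof}
We build the order from its end, keeping a partition of the vertices into connected sets $X$ and $Y$. Initially $Y$ is an edge; its complement is connected because the graph is $3$-connected. It suffices to find a vertex of $X$ that has two neighbors in $Y$ and is not a cut vertex of $X$.

If $X$ has no cut vertex, put $L=X$. Otherwise choose a cut vertex $a$ of $X$ and a component $L$ of $X-a$ with $|L|$ minimal. In both cases $L$ contains no cut vertex of $X$, and some $b\in Y$ has a neighbor in $L$. The link of $b$ is a cycle that meets both $L$ and $Y$, and it stays connected if $a$ is deleted. Hence it has an edge that leaves $L$ and avoids $a$. This edge ends in $Y$, and its end in $L$ is the required vertex.
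\end{proof}

\begin{lemma}\label{l:area}
Every $n$-vertex surface triangulation $K$ satisfies $\{1,3,n\}\in\ex K$ over every field.
\end{lemma}

\begin{proof}
The $2n-5$ elements $f_A$ with $A\le\{1,3,n\}$ span the image of the map $(a,b)\mapsto f_1\wedge(a\wedge f_3+f_2\wedge b)$ from $\F^{2n}$ to the face ring. We must show that its kernel has dimension at most $5$. Specialization cannot decrease this dimension, so we set $f_1=(1,\dots,1)$. With $p_v=(f_{2v},f_{3v})$ and $q_v=(a_v,b_v)$, the kernel is given by
\begin{equation}\label{e:area}
\det(q_v-q_u,\,p_w-p_u)+\det(p_v-p_u,\,q_w-q_u)=0\qquad(uvw\in K).
\end{equation}

Take the order of Lemma~\ref{l:order}. Let $K^i$ be the simplicial image of $K$ when $v_1,\dots,v_i$ are identified to one vertex $*$. Let $d_i$ be the dimension of the solution space of \eqref{e:area} for $K^i$ and generic $p$. Since $K^{n-2}$ is a triangle, $d_{n-2}=5$.

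Let $2\le i\le n-2$. The link of $v_i$ in $K$ is a cycle with an earlier vertex and at least two later ones. So $K^{i-1}$ has triangles $*v_iw$ and $*v_iw'$ with $w\ne w'$. After the specialization $p_{v_i}=p_*$, their equations force $q_{v_i}=q_*$, and the other equations become those of $K^i$. Thus $d_{i-1}\le d_i$, and $d_1\le5$.
\end{proof}

\begin{corollary}\label{c:reduce}
Let $K$ be an $n$-vertex triangulation of a surface $S$ of Euler genus $g$. Its space of $3$-stresses has dimension $3g$. If $g\ge1$ and $K$ has no nonzero $4$-stress, then $n\ge3g+4$ and $\ex K=\Delta(S,n)$.
\end{corollary}

\begin{proof}
The complex $\ex K$ has $3n-6+3g$ edges and $2n-4+2g$ triangles. By Lemma~\ref{l:area} and shiftedness, it contains all $3n-6$ edges meeting $[3]$ and all $2n-5$ triangles up to $\{1,3,n\}$. So \eqref{e:stress} gives the first claim.

If there is no nonzero $4$-stress, then every edge meets $[4]$. The remaining $3g$ edges are then $\{4,5\},\dots,\{4,4+3g\}$. The only triangle that can avoid $1$ is $\{2,3,4\}$, and it is present exactly when $\beta=1$. The remaining $2g+1-\beta$ triangles must be $\{1,4,5\},\dots,\{1,4,5+2g-\beta\}$.
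\end{proof}

\begin{lemma}\label{l:extend}
Let $G$ be a simple graph of minimum degree at least $2$ and girth at least $w\ge3$, cellularly embedded in a surface. Then $G$ extends to a triangulation of that surface with no non-contractible cycle shorter than $w$.
\end{lemma}

\begin{proof}
Inside a face with boundary walk $a_1\dots a_\ell$, draw a new cycle $b_1\dots b_\ell$ and the triangles $a_ia_{i+1}b_i$ and $a_{i+1}b_ib_{i+1}$. Add $w$ such nested bands in each face, and cone off the last cycle. A cycle that misses $G$ lies in an open face. A cycle shorter than $w$ that meets $G$ stays in the bands. It is therefore homotopic to a closed walk in $G$ shorter than $w$, which is contractible.
\end{proof}

\subsection{Triangular maps}
A \emph{triangular map} is a surface obtained by gluing the sides of triangles in pairs; loops and multiple edges are allowed. It has \emph{size} $m$ if it has $2m$ triangles. It then has $3m$ edges, $12m$ flags and $m+2-g$ vertices. A map is \emph{rooted} if a flag is distinguished, and maps are counted up to isomorphism. A triangular map of size $m\ge2$ whose graph is simple is a triangulation.

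Give a rooted triangular map of size $m$ with $v$ vertices the weight $N^v\lambda^m$. Let $A(N,\lambda)$ be $N^2+N$ plus the total weight of all such maps. Let $B(N,\lambda)$ be $N^2$ plus the total weight of the orientable ones. Put
\[
E(N,\lambda)=A(N+1,\lambda)-B(N,\lambda).
\]
Write $A=\sum_gN^{2-g}A_g(N\lambda)$, and define $B_g,E_g$ in the same way. Thus $E_0=0$, and $B_g=0$ for odd $g$. Put $A_S=B_g$ for orientable $S$ and $A_S=A_g-B_g$ otherwise. This series counts the rooted triangular maps on $S$, with an extra constant term $1$ when $g\le1$. With $D=\lambda\,d/d\lambda$, the identity $A(N,\lambda)=(B+E)(N-1,\lambda)$ reads
\begin{equation}\label{e:invert}
A_g=\sum_{j=0}^g(-1)^j\binom{D+2-g+j}{j}(B_{g-j}+E_{g-j}).
\end{equation}

We use the parametrization
\[
\lambda=\frac u{(1+8u)^{3/2}},\qquad x=u(1-u)^3,\qquad 1+2z=\frac1{\sqrt{1-4u}},
\]
and the abbreviations $W=z(1+z)=u/(1-4u)$, $y=1+12W$ and $r=\sqrt{1+8u}$. A series in any one of $\lambda,x,z$ can be expanded in the others. Differentiation gives
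\begin{equation}\label{e:D}
x\frac d{dx}=(1+3W)W(1+2z)\frac d{dz},\qquad D=\phi\,x\frac d{dx},\qquad \phi=\frac y{1+3W}=\frac{1+8u}{1-u}.
\end{equation}
Finally, let $L_k=2k(1+6W)+3W(1+4W)\frac d{dW}=2k(1+6W)+3W(1+2z)\frac d{dz}$. The next statement is proved in Appendix~\ref{a:rec}.

\begin{proposition}\label{p:rec}
We have $B_0=r^2(3-r)/(1+r)$, $2\lambda E_1=1-y^{-1/2}$, and
\begin{equation}\label{e:low}
(D+1)(D+2)B_0=2y,\qquad (D+1)E_1=3y(1+2z).
\end{equation}
For $g\ge2$ write $B_g=yP_g$ and $E_g=yQ_g$. Then $P_2=W$, $Q_2=2+12W$, and
\begin{align}
\frac{d}{dW}(WP_g)&=4W^2\Big(\tfrac13L_3L_2L_1P_{g-2}+\sum_{h+k=g}L_1P_h\cdot L_1P_k\Big)&&(g\ge4),\label{e:P}\\
Q_g&=W(1+2z)\Big(4L_1Q_{g-1}+6L_1P_{g-1}+\sum_{h+k=g+1}Q_hQ_k\Big)&&(g\ge3),\label{e:Q}
\end{align}
where $h,k\ge2$ in both sums.
\end{proposition}

Write $[X]_m$ for the coefficient of $x^m$ in $X$, and let $x_c=27/256$. Since $u=x(1-u)^{-3}$, we have $[u]_m,[z]_m>0$ for $m\ge1$. The only singularity of $u$ in $|x|\le x_c$ is at $x_c$, where $1-4u\sim c(1-x/x_c)^{1/2}$. The function $r$ does not vanish in this disc, because $u=-1/8$ forces $|x|=729/4096>x_c$. Also $A_1=E_1-(D+2)B_0$ and $y^{-1/2}=\sqrt{1-4u}/r$. Singularity analysis \cite[Chapter VI]{FS} therefore gives, for fixed $k\ge1$ and large $m$,
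\begin{equation}\label{e:sing}
[z^k]_m\asymp m^{k/4-1}x_c^{-m},\qquad [A_1]_m\asymp[A_1/\phi]_m\asymp m^{-5/4}x_c^{-m},\qquad [(1-u)^{-1}]_m\asymp m^{-3/2}x_c^{-m}.
\end{equation}
We use the first estimate only for $k\le9$.

\section{The support of a stress}\label{s:stress}

The proof of Theorem~\ref{t:witness} has two steps. The rank of a $4$-stress is bounded by the genus of its support, and the size of the support is bounded by the rank and the genus.

\begin{proof}[Proof of Theorem~\ref{t:witness}]
By Corollary~\ref{c:reduce}, it suffices to construct a witness from a nonzero $4$-stress $\omega$ of $K$ over some field. The restriction of $\omega$ to a component of its support is again a $4$-stress. So we may assume that the support is a connected graph $G$, say with $k$ vertices. Any four of the vectors $(f_{1v},\dots,f_{4v})$ are independent, so $G$ has minimum degree at least $5$.

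Cap the boundary circles of a regular neighborhood of $G$ with discs. This embeds $G$ cellularly in a surface of Euler genus $h\le g$. By Lemma~\ref{l:extend} and Corollary~\ref{c:reduce}, the space of $3$-stresses of $G$ has dimension at most $3h$.

Apply the derivation $\partial_v=\partial/\partial f_{4v}$ to the equations $\omega f_i=0$. We find that $\partial_v\omega$ is a $3$-stress of $G$ and that
\[
(\partial_v\omega)f_4=-\omega e_v.
\]
So the linear map $\eta\mapsto\eta f_4$ on the $3$-stresses of $G$ has every column of $\omega$ in its image. It also has $\omega$ in its kernel. Hence
\[
\operatorname{rank}\omega\le3h-1,
\]
and in particular $h\ge1$.

Choose disjoint sets $Y_1,\dots,Y_4\subseteq V(G)$ in turn, so that the columns indexed by $Y_i$ form a basis for the span of the columns outside $Y_1\cup\dots\cup Y_{i-1}$. Their union $Y$ has at most $4(3h-1)$ elements. Every vertex $v$ of $G$ has at least four neighbors in $Y$. This is clear if all its neighbors lie in $Y$. Otherwise some column outside $Y$ is nonzero in row $v$. That column is spanned by each $Y_i$, so $v$ has a neighbor in each $Y_i$.

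Euler's bound for the bipartite graph between $Y$ and its complement now gives $4(k-|Y|)\le2(k-2+h)$. Thus $k\le2|Y|+h-2<25h$. Finally, delete from $G$ the edges dual to a spanning tree of its dual graph in the capped surface. The remaining graph is cellularly embedded with one face, and it has $k-1+h\le26h$ edges. It is an $h$-witness in $K$.
\end{proof}

\section{Exterior algebraic shifting for large edge-width}\label{s:width}

Passing from a linear bound on the size of obstructions to a logarithmic bound on edge-width is familiar from graph coloring; see Postle and Thomas \cite{PT}.

\begin{proof}[Proof of Theorem~\ref{t:width}]
(1) Suppose that $K$ has an $h$-witness $H$. Its cycle rank is $h$. The complement of $H$ in $S$ is connected, so every cycle of $H$ is non-separating. Among the subgraphs of $H$ with cycle rank $b\ge1$ and at most $26b$ edges, choose a minimal one, $H'$. It is connected and has no bridge.

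If $b=1$, then $H'$ is a cycle of length at most $26$. Otherwise $H'$ subdivides a multigraph of minimum degree at least $3$ with at most $2b-2$ vertices. By minimality, each edge of this multigraph is a path of length at most $25$ in $H'$. A multigraph of minimum degree $3$ with no cycle of length at most $2j$ has at least $3\cdot2^j-2$ vertices. Taking $j=\lfloor\log_2(2b)\rfloor$, we obtain a cycle of $H'$ of length at most $50\log_2(2b)$. Both cases contradict the hypothesis, so Theorem~\ref{t:witness} applies.

(2) By Erd\H os and Sachs \cite{ES}, there is a connected $8$-regular graph of girth at least $w$ on $k\le7^w$ vertices. It has $4k$ edges, and hence a nonzero $4$-stress over every field. Any orientable cellular embedding of it has Euler genus at most $3k+1<g$. Attach new cycles of length $w$ at one vertex, in interlaced pairs or with a twist, until the surface is $S$. Apply Lemma~\ref{l:extend}. Then subdivide triangles by new interior vertices until there are $n$ vertices; this does not decrease the edge-width.
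\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:del}]
For $\rho\le r_{\Del}(S)$, the complex $\Del(\mathcal P)$ triangulates $S$ with geodesic edges shorter than $2\rho$ \cite[Section 2.2]{BNP}. Its edge-width therefore exceeds $\ell/(2\rho)$, and Theorem~\ref{t:width} applies. Random points are almost surely locally in general position \cite[Lemma 4.1]{BNP}. They are $\rho$-dense once they meet every member of a fixed finite cover by balls of radius $\rho/2$, which fails with exponentially small probability.
\end{proof}

\section{The number of triangulations of a surface}\label{s:count}

Let $T_S(m)$ be the number of rooted triangulations of $S$ of size $m$. For $g\ge1$ put
\[
\kappa=(m/g)^{1/4},\qquad \Lambda=m\kappa=g\kappa^5.
\]
We show that each unit of Euler genus contributes a factor of order $\Lambda$. If $S$ is orientable, let $S^-$ be the orientable surface of Euler genus $g-2$. Otherwise let $S^-$ be the sphere with $g-1$ cross-caps.

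\begin{proposition}\label{p:ratio}
There is $\varepsilon_0>0$ such that the following hold whenever $\max\{g,1\}\le\varepsilon_0m$.
\begin{enumerate}
\item $T_S(m+1)\le CT_S(m)$.
\item If $S=S'\#S''$ and $S''$ has Euler genus $h\ge1$, then $T_{S'}(m)\le(C/\Lambda)^hT_S(m)$.
\item If $g\ge1$, then $T_{S^-}(m)\ge c\Lambda^{-h}T_S(m)$, where $h=2$ for orientable $S$ and $h=1$ otherwise.
\end{enumerate}
\end{proposition}

\subsection{Coefficient estimates}
For polynomials in $z$, we write $X\preceq X'$ for coefficientwise inequality. The polynomial $|X|$ is obtained by taking absolute values of the coefficients. Note that $X\preceq X'$ implies $[X]_m\le[X']_m$.

\begin{lemma}\label{l:z}
Let $g\ge1$ and $m\ge10g$, and let $X\succeq0$ have degree at most $5g$. Then $[zX]_m\ge c\kappa[X]_m$ and $[X]_{m+1}\le C[X]_m$. If $X$ has no term of degree below $g/4$, then also $[zX]_m\le C\kappa[X]_m$.
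\end{lemma}

\begin{proof}
We may take $X=z^k$ with $k\ge1$. The number $[z^k]_m$ is the total weight of the compositions $j_1+\dots+j_k=m$, where a composition has weight $\prod_i[z]_{j_i}$. By \eqref{e:sing}, $[z^2]_j\le Cj^{1/4}[z]_j$. The weighted mean of $j_1$ is $m/k$, so Jensen's inequality gives
\[
[z^{k+1}]_m\le C(m/k)^{1/4}[z^k]_m\qquad\text{for all }k\ge1.
\]
This proves the last claim. By \eqref{e:D}, $x\frac d{dx}z^k=kz^k(1+z)(1+2z)(1+3W)$. Hence
\[
(m/k-1)[z^k]_m\le C\sum_{i=1}^4[z^{k+i}]_m\le C(m/k)^{3/4}[z^{k+1}]_m,
\]
which proves the first claim, as $m\ge2k$.

Finally, $[z]_{j+1}\le C[z]_j$ for $j\ge1$. In a composition of $m+1$, lower the $i$-th part by one, and count this move $j_i-1$ times. This gives $(m+1-k)[z^k]_{m+1}\le Cm[z^k]_m$.
\end{proof}

By induction on \eqref{e:P}, for even $g$ the series $P_g$ is a polynomial in $W$ with nonnegative coefficients. It is divisible by $W^{g-1}$ and has degree $5g/2-4$. Likewise $Q_g\succeq0$ is a polynomial in $z$ of degree $5g-8$, divisible by $z^{g-2}$. Let $\Omega=z(1+z)^4$.

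\begin{lemma}\label{l:step}
For even $g\ge4$ we have $cg^2\Omega^2P_{g-2}\preceq P_g\preceq Cg^2\Omega^2P_{g-2}$. For $g\ge3$ we have $g\Omega(P_{g-1}+Q_{g-1})\preceq Q_g\preceq Cg\Omega Q_{g-1}$.
\end{lemma}

\begin{proof}
For the lower bounds, drop the sums in \eqref{e:P} and \eqref{e:Q}. Then use $L_kW^j\succeq3j(1+4W)W^j$, which holds coefficientwise in $W$, and $L_1z^j\succeq(2+3j)(1+z)^2z^j$. In both cases only exponents $j\ge g-3$ occur.

For the upper bound on $P_g$, we compare coefficients in $W$. We construct constants $\mu_g$ with $P_g\preceq\mu_g\Omega_0P_{g-2}$, where $\Omega_0=W^2(1+W)^3$. Write \eqref{e:P} as
\[
P_g=I\big(\tfrac13L_3L_2L_1P_{g-2}+\Sigma_g\big),\qquad I(W^j)=\frac{4W^{j+2}}{j+3}.
\]
The first term, and the terms of $\Sigma_g$ with an index $2$, contribute at most $Cg^2\Omega_0P_{g-2}$. In every other term, apply the induction hypothesis to the smaller index $h$, taking the first index in case of a tie. Since $W^{h-3}$ divides $P_{h-2}$, this gives
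\[
L_1P_h\preceq\tfrac{h+2}{h-3}\,\mu_h\Omega_0L_1P_{h-2}.
\]
Distinct terms of $\Sigma_g$ lead to distinct terms of $\Sigma_{g-2}$. Also $I(\Omega_0\Sigma_{g-2})\preceq\Omega_0I(\Sigma_{g-2})\preceq\Omega_0P_{g-2}$. So we may take $\mu_g=Cg^2+\max_{4\le h\le g/2}\frac{h+2}{h-3}\mu_h$, with an empty maximum read as $0$. This is $O(g^2)$. As polynomials in $z$ we have $\Omega_0\preceq\Omega^2$, and the bound follows.

Together with the lower bound on $Q_g$, this shows that $P_g\preceq CQ_g$ for all $g\ge2$. So the linear terms of \eqref{e:Q}, and the terms with an index $2$, contribute at most $Cg\Omega Q_{g-1}$. Lowering the smaller index in the other terms, we get $Q_g\preceq\nu_g\Omega Q_{g-1}$ with $\nu_g=Cg+\max_{3\le h\le(g+1)/2}\nu_h=O(g)$.
\end{proof}

For $g\ge2$, put $F_S=P_g$ if $S$ is orientable and $F_S=Q_g$ otherwise. Iterate Lemma~\ref{l:step} and use $g!/(g-h)!\ge(g/e)^h$. This gives
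\begin{equation}\label{e:iter}
(cg\Omega)^hF_{S'}\preceq F_S
\end{equation}
whenever $S'$ has Euler genus $g-h\ge2$ and is orientable if $S$ is.

\begin{lemma}\label{l:product}
We have $g\Omega^2\sum F_{S'}F_{S''}\preceq CyF_S$, where the sum runs over the pairs of surfaces of Euler genus at least $2$ with $S=S'\#S''$.
\end{lemma}

\begin{proof}
Let $h$ and $k$ be the Euler genera of $S'$ and $S''$. Lemma~\ref{l:step} gives $\Omega^2F_{S'}\preceq(Ch\Omega)^hy$. By \eqref{e:iter}, $\Omega^2F_{S'}F_{S''}\preceq(Ch/g)^hyF_S$. For a small constant $\delta$ we have $\sum_{2\le h\le\delta g}(Ch/g)^h=O(g^{-2})$. This handles the pairs with $\min\{h,k\}\le\delta g$.

For the other pairs it suffices to show $gz^2(1+z)^6\sum F_{S'}F_{S''}\preceq CF_S$, because $(1+z)^2\preceq y$. If $S$ is orientable, this follows from the sum in \eqref{e:P}. Indeed, the left side of \eqref{e:P} is at most $3gP_g$, and $L_1P_h\succeq3(h-1)(1+4W)P_h$. Otherwise we may assume that $S''$ is non-orientable. Then $h\Omega F_{S'}\preceq Q_{h+1}$, and we use the terms $Q_{h+1}Q_k$ of \eqref{e:Q}.
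\end{proof}

\begin{lemma}\label{l:error}
For $g\ge2$ we have $A_S=y(F_S+\sum_{j=1}^g\epsilon_j)$, with polynomials $\epsilon_j$ satisfying $z^j|\epsilon_j|\preceq C^jF_S$.
\end{lemma}

\begin{proof}
If $S$ is orientable, take $\epsilon_j=0$. Otherwise let $y\epsilon_j$ be the $j$-th term of \eqref{e:invert}. By \eqref{e:D}, if $|i|\le g$ and $\deg X\le5g$, then $(D-i)(yX)=yX'$ with $|X'|\preceq Cg(1+z)^4|X|$.

For $j\le g-2$ we apply $j$ such operators to $y(P_{g-j}+Q_{g-j})$. So $z^j|\epsilon_j|\preceq(Cg\Omega)^j(P_{g-j}+Q_{g-j})$. For $j=g-1$ and $j=g$, by \eqref{e:low}, we apply $g-2$ of them to $3y(1+2z)$ and to $2y$ respectively. So $z^j|\epsilon_j|\preceq(Cg\Omega)^{g-2}Q_2$. Now use \eqref{e:iter}.
\end{proof}

\subsection{Removing loops and multiple edges}
We first remove the contractible short cycles by a substitution. The method goes back to Tutte \cite{Tu}; see \cite{FKMS} for orientable surfaces of fixed genus.

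A \emph{digon} is a triangular map of a disc whose boundary is a rooted cycle of length two; a single edge is also allowed. With weight $\lambda^m$ for $2m$ triangles, digons have generating function $Z=(1-u)\sqrt{1+8u}$ \cite{Kr}. Thus $x=\lambda Z^3$.

We also need maps with $j\le2$ \emph{holes}. A hole is a labeled face of degree one, with a distinguished flag and a puncture in its interior. Such a map has size $m$ if it has $2m+j$ triangles, and hence $3m+2j$ edges. When $g+j\ge2$, the universal cover of the punctured surface is a plane. We call the map \emph{reduced} if its lift to this plane is a simple graph. By \emph{parallel edges} we mean two edges joining the same two distinct vertices.

\begin{lemma}\label{l:core}
Let $g+j\ge2$. A map whose lift has no parallel edges is reduced. Every map arises in exactly one way from a reduced map by replacing each edge with a digon.
\end{lemma}

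\begin{proof}
We work in the lift, which is locally finite and has finitely many orbits of edges. Suppose that it has a loop, and choose one that bounds a maximal disc. Boundaries of holes do not lift to loops, so the face just outside this loop is a triangle. If its other two sides were loops, one of them would bound a larger disc. They are not glued to each other, since the plane is not compact. Hence they are parallel. This proves the first claim.

For adjacent vertices $a\ne b$, let $\Theta_{ab}$ be the union of the $ab$-edges and the bounded regions between them. It is an edge or a closed disc. If an $ab$-edge lies in $\Theta_{a'b'}$ and $\{a,b\}\ne\{a',b'\}$, then $a$ or $b$ is interior to $\Theta_{a'b'}$, and so $\Theta_{ab}\subseteq\Theta_{a'b'}$. Thus the maximal sets $\Theta_{ab}$ partition the edges, and they meet only in boundary vertices. Deck transformations permute them freely, by Brouwer's fixed point theorem. Collapsing each of them to an edge therefore gives the lift of a reduced map.

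Conversely, if digons are inserted into a reduced map, their lifts are exactly the maximal sets $\Theta_{ab}$. This gives uniqueness.
\end{proof}

On the projective plane without holes, call a map reduced if it has no loop and its lift to the sphere is simple. Let $R_S(x)$ count the rooted reduced maps on $S$ by size. Let $R_S^{(j)}(x)$ count the reduced maps with $j\ge1$ holes.

\begin{lemma}\label{l:gf}
We have $R_S=A_S/\phi$ for $g\ge2$, and $R_S=A_1/\phi-1$ for $g=1$. For $g\ge1$,
\[
[R_S^{(1)}]_m\le[A_S]_m,\qquad [R_S^{(2)}]_m\le4[(3D+2)A_S]_m.
\]
For the sphere, $R_S^{(2)}=2/(x(1-u))$.
\end{lemma}

\begin{proof}
Let $g\ge2$. By Lemma~\ref{l:core}, the sum of $\lambda^m/|\Aut M|$ over all maps $M$ equals the sum of $x^m/|\Aut M|$ over the reduced ones. Applying $12D$ gives $A_S=\phi R_S$.

On the projective plane, the proof of Lemma~\ref{l:core} applies to the maps without one-sided loops. In the lift of such a map no edge joins antipodal vertices, and the region containing the antipode of $a$ plays the role of the unbounded region. It remains to count the maps that have a one-sided loop. Cutting along a rooted one-sided loop gives an arbitrary digon other than a single edge. Write $Z=1/(1-J)$, where $J$ counts the nontrivial digons with no inner edge between the two boundary vertices. Any two one-sided loops meet. So a concatenation of $k$ digons counted by $J$ gives a map with exactly $k$ one-sided loops, which carry $4k$ flags. These maps have total weight $\sum_kJ^k/(4k)=\frac14\log Z$. Since $3D\log Z=\phi-1$, we get $A_1-1=\phi-1+\phi R_S$.

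To \emph{open a hole} at a flag, slit its edge and insert a triangle whose third side is a loop at the vertex of the flag. This loop bounds the new hole. Removing the hole and the adjacent triangle reverses the operation. Hence maps with one hole are counted by $A_S$, whose constant term accounts for the map with a single triangle when $g\le1$. Maps with two holes are counted by $4(3D+2)A_S$. On the sphere we must add $2/\lambda$ for the maps with no triangle, which makes the total $2r/\lambda$.

By Lemma~\ref{l:core}, these series equal $Z^{2j}R_S^{(j)}$. This gives the formula for the sphere. Since $x\frac d{dx}Z^2=6x/(1-u)$, the series $Z^2$ has nonnegative coefficients in $x$. Its constant term is $1$, and the inequalities follow.
\end{proof}

Next we show that most reduced maps are triangulations.

\begin{lemma}\label{l:count}
Let $\max\{g,1\}\le\varepsilon_0m$, with $\varepsilon_0$ small. If $g\ge2$, then $T_S(m)\asymp[yF_S]_m$. If $g\le3$, then $T_S(m)\asymp m^{5(g-2)/4}x_c^{-m}$.
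\end{lemma}

\begin{proof}
The case $g=0$ is Tutte's theorem \cite{Tu}. For $g=1$, Lemma~\ref{l:gf} and \eqref{e:sing} give $[R_S]_m\asymp m^{-5/4}x_c^{-m}$. A reduced map that is not a triangulation has a one-sided $2$-cycle. Cutting along it gives a hemisphere of the lift, and coning gives a triangulated sphere of size $m+2$. So there are $O(m^{-3/2}x_c^{-m})$ such rooted maps. This settles $g=1$.

Let $g\ge2$ and $b=[yF_S]_m$. Since $\deg(yF_S)=5g-6$, \eqref{e:sing} gives $b\asymp m^{5(g-2)/4}x_c^{-m}$ for $g=2,3$. It remains to prove $T_S(m)\asymp b$.

For a surface $S'$ of Euler genus between $2$ and $g$, put $\bar F_{S'}=F_{S'}+\sum_j|\epsilon_j|$, as in Lemma~\ref{l:error}. If $X\succeq0$ and $\deg(XF_{S'})\le5g$, then Lemma~\ref{l:z} gives
\begin{equation}\label{e:bar}
[X(\bar F_{S'}-F_{S'})]_m\le\sum_{j\ge1}(C/\kappa)^j[XF_{S'}]_m\le\tfrac12[XF_{S'}]_m.
\end{equation}
In particular $[R_S]_m=[(1+3W)A_S/y]_m\asymp b$. In the setting of \eqref{e:iter}, Lemma~\ref{l:z} and $z^5\preceq\Omega$ also give
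\begin{equation}\label{e:down}
[yF_{S'}]_m\le(C/\Lambda)^hb.
\end{equation}

Let $M$ be a reduced map of size $m$ that is not a triangulation. It has a cycle $\gamma$ of length $1$ or $2$, which must be non-contractible. Cut along $\gamma$, cone off each boundary circle, and open a hole at a flag of each apex.

We claim that each resulting component is reduced. The new triangles form annuli around the holes, and these lift to infinite strips. In a strip, the edges at a lifted apex have distinct other ends. Suppose that two parallel edges bound a disc in the lift. No apex is an end of these edges. No apex is interior to the disc either, since an apex lies on a hole. Thus the disc contains no new triangle, and it maps to the universal cover of $M$ by a local homeomorphism on its interior. The image is a finite nonempty union of triangles whose frontier lies in two edges. This is impossible in a simple plane graph, so Lemma~\ref{l:core} proves the claim.

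The outcome determines $M$ up to a bounded number of choices, and its total size is $m+1$ or $m+2$. We count the outcomes with Lemma~\ref{l:gf}. By Lemma~\ref{l:z} and \eqref{e:bar}, replacing the size by $m$ and $\bar F$ by $F$ costs only a constant factor.

\smallskip\noindent
{\bf Case 1: $\gamma$ is one-sided.} The new surface $S'$ has Euler genus $g-1$ and one hole. The count is at most $Cb/\Lambda$, by \eqref{e:down} if $g\ge3$ and by \eqref{e:sing} if $g=2$.

\smallskip\noindent
{\bf Case 2: $\gamma$ is two-sided and non-separating.} Now $S'$ has Euler genus $g-2$ and two holes. If $g\ge4$, the count is at most $Cg[y(1+z)^4F_{S'}]_m$. By \eqref{e:iter}, $g^2z^6(1+z)^4F_{S'}\preceq CF_S$. So the count is at most $Cb/(g\kappa^6)\le Cb/\Lambda$. If $g=3$, use $(D+1)A_1=y(1+6z)$, which follows from \eqref{e:low}. If $g=2$, use the formula for the sphere. In both cases \eqref{e:sing} bounds the count by $Cbm^{-3/2}\le Cb/\Lambda$.

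\smallskip\noindent
{\bf Case 3: $\gamma$ is separating.} Then $S=S'\#S''$, and each summand has positive Euler genus and one hole. We must bound the coefficient of $\sum A_{S'}A_{S''}$. Since $z^6y^2\preceq C\Omega^2$, Lemmas~\ref{l:z} and~\ref{l:product} show that the pairs with both Euler genera at least $2$ contribute at most
\[
C\sum[y^2F_{S'}F_{S''}]_m\le Cb/(g\kappa^6).
\]
Suppose next that $S''$ is the projective plane. By \eqref{e:sing}, $[yA_1]_i\le C[y]_i$ for all $i\ge0$. So for $g\ge3$ the contribution is at most $C[yF_{S'}]_m\le Cb/\Lambda$. For $g=2$, \eqref{e:sing} gives $[A_1^2]_m=O(m^{-5/4}x_c^{-m})=O(b/\Lambda)$.

\smallskip
Each $M$ has at most $12m$ rootings. Hence $0\le[R_S]_m-T_S(m)\le Cmb/\Lambda=Cb/\kappa$. For small $\varepsilon_0$ this gives $T_S(m)\asymp b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ratio}]
We use Lemma~\ref{l:count} throughout. Part (1) then follows from Lemma~\ref{l:z}. Part (2) is \eqref{e:down} when $g-h\ge2$, and it is immediate when $g\le2$. In the remaining case, compare both surfaces with the surface of Euler genus $2$ that has the orientability of $S$, and use $\Lambda\le m^{5/4}$.

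Part (3) is immediate for $g\le3$. For $g\ge4$, Lemma~\ref{l:step} gives $F_S\preceq C(g\Omega)^hF_{S^-}$. The polynomial $F_{S^-}$ has no term of degree below $g-3\ge g/4$. So Lemma~\ref{l:z} gives $[yF_S]_m\le C(g\kappa^5)^h[yF_{S^-}]_m$.
\end{proof}

\section{Concentration for uniform triangulations}\label{s:uniform}

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
An $n$-vertex triangulation of $S$ has size $m=n-2+g\asymp n$. Let $h_0=2$ if $S$ is orientable and $h_0=1$ otherwise, so that $p(S,n)\asymp m\Lambda^{-h_0}$. The probability of an isomorphism class $K$ is proportional to $1/|\Aut K|$, and these weights sum to $T_S(m)/(12m)$. So each class has probability at most $12m/T_S(m)$. The same bound holds when the class is chosen uniformly.

\smallskip\noindent
{\bf The upper bound.} By Theorem~\ref{t:witness}, it suffices to count the triangulations $K$ that contain an $h$-witness $H$. Say that $H$ has $e\le26h$ edges. If $S$ is orientable then $h$ is even, so always $h\ge h_0$.

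Cutting along $H$ gives a connected surface bounded by one cycle of length $2e\ge6$. Its graph is simple, because two parallel edges would be the two copies of an edge of $H$, and these lie on the boundary cycle. Cone off this cycle. We obtain a triangulation of size $m+e$ of a connected summand $S'$ of $S$, of Euler genus $g-h$. We can recover $K$ from this triangulation, rooted at the apex, and from $H$, viewed as a rooted one-face map.

There are at most $C^eh^h$ choices for $H$. Indeed, $H$ is determined by a rooted plane spanning tree, the positions of the $2h$ other half-edges, their pairing, and the twists of the resulting $h$ edges. There are at most two choices for $S'$. By Proposition~\ref{p:ratio}, $T_{S'}(m+e)\le C^e(C/\Lambda)^hT_S(m)$. So the probability that a witness exists is at most
\[
12m\sum_{h=h_0}^g\Big(\frac{Ch}\Lambda\Big)^h.
\]
The ratio of consecutive terms is at most $Cg/\Lambda=C\kappa^{-5}$, which is below $1/2$ for small $\varepsilon$. The probability is therefore $O(m\Lambda^{-h_0})$.

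\smallskip\noindent
{\bf The lower bound.} Let $K_*$ be the $7$-vertex torus if $S$ is orientable, and the $6$-vertex projective plane otherwise. Its graph is complete. Let $j\in\{4,3\}$ be its number of vertices minus three.

Choose $j$ labels in $[n]$, a $K_6$-free triangulation of $S^-$ on the other labels, and one of its triangles. Form the connected sum with $K_*$ along this triangle in some fixed way, giving the chosen labels to the new vertices. The result triangulates $S$ and contains $K_6$, so its shifting is not $\Delta(S,n)$ over any field. It has exactly one maximal clique with at least six vertices. The new vertices are the members of this clique that have no neighbor outside it. Hence different choices give different triangulations.

The triangulation of $S^-$ has size $m'\in\{m-6,m-4\}$. For small $\varepsilon$, at least half of the $(n-j)!\,T_{S^-}(m')/(12m')$ labeled triangulations of $S^-$ are $K_6$-free. This follows from the upper bound, or from planarity if $S^-$ is the sphere. By parts (1) and (3) of Proposition~\ref{p:ratio}, the probability of failure is at least
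\[
\binom nj\cdot\frac{(n-j)!\,T_{S^-}(m')}{24m'}\cdot2m'\cdot\frac{12m}{n!\,T_S(m)}\ \ge\ c\,m\Lambda^{-h_0}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{s:end}

The proof shows that the probability that $U_n(S)$ contains $K_6$ also has order $p(S,n)$. In particular, a uniform triangulation of a fixed surface is a.a.s.\ $K_6$-free, which answers a question raised in \cite[Section 6]{BNP}.

We have not computed $\varepsilon$, and our estimates do not cover $\varepsilon n<g\le(n-4)/3$.

\begin{problem}
Find the supremum of the numbers $\theta$ such that a.a.s.\ $\ex{U_n(S)}=\Delta(S,n)$ for every sequence of orientable surfaces of Euler genus $1\le g\le\theta n$.
\end{problem}

By Theorem~\ref{t:uniform}, the answer lies in $(0,1/3]$. The best constant in front of the logarithm in Theorem~\ref{t:width} is also open.

\appendix
\section{Recurrences for triangular maps}\label{a:rec}

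With $\Gamma=N+2\lambda(3D+2)B$, the Goulden--Jackson recurrence \cite{GJ08} is the identity
\begin{equation}\label{e:GJ}
(D+1)B=\Gamma^2+2D(3D-2)(\lambda\Gamma).
\end{equation}
The recurrences for non-orientable maps in \cite{Ca,BCD} contain terms of both signs. We use a Riccati equation instead. It is an exact counterpart of the equation of Garoufalidis and Mari\~no \cite{GM} for the asymptotic constants. The operator $p\mapsto V'p-2p'$ in the proof comes from the theory of skew-orthogonal polynomials \cite{AFNM}.

\begin{lemma}\label{l:ric}
$E=3N+2+\lambda E^2+\lambda(3D+2)(4E+6B)$.
\end{lemma}

\begin{proof}
The coefficients are polynomials in $N$, so we may assume that $N$ is a positive integer. Let $\lambda=t^2$ and $V(\xi)=\xi^2/2-t\xi^3/3$. For $\alpha\in\{1,2\}$, consider the density
\[
\prod_{i<j}|\xi_i-\xi_j|^{2/\alpha}\prod_ie^{-V(\xi_i)/\alpha}\qquad\text{on }\mathbb R^d.
\]
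Normalized averages $\av\cdot$ are formal series in $t$ whose coefficients are Gaussian integrals. Let $s_k=\sum_i\xi_i^k$. By the Wick expansion of Hermitian and real symmetric matrix integrals (see \cite{GJ97}), $t\av{s_3}$ is the total weight of the rooted triangular maps, with weight $d$ per vertex. Only orientable maps occur for $\alpha=1$, and all maps occur for $\alpha=2$.

Translating and dilating the variables gives
\begin{align*}
\av{s_1-ts_2}&=0,&\av{s_2-ts_3}&=d^2+(\alpha-1)d,\\
\Cov(s_1,s_1-ts_2)&=\alpha d,&\Cov(s_1,s_2-ts_3)&=\alpha\av{s_1}.
\end{align*}
Moreover $\Cov(s_1,s_3)=3\alpha\,\partial_t\av{s_1}$. Put $X=B(d,\lambda)$ for $\alpha=1$ and $X=A(d,\lambda)$ for $\alpha=2$. It follows that
\begin{equation}\label{e:moments}
\av{s_1}=tX,\qquad\Var(s_1)=\alpha\big(d+2\lambda(3D+2)X\big).
\end{equation}

Take $(a_1,\dots,a_N)$ with $\alpha=1$ and, independently, $(b_0,\dots,b_N)$ with $\alpha=2$. By Heine's formula, $p(\xi)=\av{\prod_i(\xi-a_i)}$ is orthogonal to all polynomials of degree less than $N$ for the weight $e^{-V}$. Let $q=V'p-2p'$, so that $qe^{-V/2}=-2(pe^{-V/2})'$. We claim that
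\[
\Big\langle q(b_0)\Big/\prod_{j\ge1}(b_0-b_j)\Big\rangle=0.
\]
The integrand depends on $b_0$ through $q(b_0)e^{-V(b_0)/2}\prod_{j\ge1}\sgn(b_0-b_j)$. Integrating over $b_0$ gives
\[
4\sum_{k\ge1}p(b_k)e^{-V(b_k)/2}\prod_{j\ne0,k}\sgn(b_k-b_j).
\]
After multiplication by the rest of the density, the $k$-th term depends on $b_k$ through $p(b_k)e^{-V(b_k)}\prod_{j\ne0,k}(b_k-b_j)$. Its integral vanishes by orthogonality, which proves the claim.

Summing residues, we see that the coefficient of $\xi^{-1}$ at infinity in $\av{q(\xi)/\prod_j(\xi-b_j)}$ is zero. The term $p'$ does not contribute to it. With $\pi_k=\sum_jb_j^k-\sum_ia_i^k$,
\[
\frac{\prod_i(\xi-a_i)}{\prod_j(\xi-b_j)}=\frac1\xi+\frac{\pi_1}{\xi^2}+\frac{\pi_1^2+\pi_2}{2\xi^3}+\cdots.
\]
Thus $\av{2\pi_1-t\pi_1^2-t\pi_2}=0$. Since $\av{\pi_1}=t\av{\pi_2}$, we obtain $\av{\pi_1}=t\av{\pi_1^2}$. By \eqref{e:moments}, $\av{\pi_1}=tE$ and $\Var(\pi_1)=3N+2+\lambda(3D+2)(4E+6B)$. The lemma follows.
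\end{proof}

As a check, the lemma gives $[\lambda]A=4N^3+9N^2+7N$ and $[\lambda^2]A=32N^4+118N^3+202N^2+128N$, in agreement with \cite{BCD}.

\begin{proof}[Proof of Proposition~\ref{p:rec}]
The parametrization gives
\begin{equation}\label{e:L}
\lambda=W(1+2z)y^{-3/2},\qquad\lambda r=W/y,\qquad(3D+2k)(y^kX)=y^{k+1}L_kX.
\end{equation}
Put $\Gamma_g=\delta_{g0}+2\lambda(3D+2)B_g$. Then \eqref{e:GJ} reads
\[
(D+1)B_g=\sum_{h+k=g}\Gamma_h\Gamma_k+2D(3D-2)(\lambda\Gamma_{g-2}),
\]
where now $h,k\ge0$ and $\Gamma_{-2}=0$. Since $\lambda=(r^2-1)/(8r^3)$, the stated formula for $B_0$ satisfies $(D+1)B_0=r^2$ and $\Gamma_0=r$. It is therefore the unique solution for $g=0$. Also $(D+2)r^2=2y$.

For even $g\ge2$, move $2r\Gamma_g$ to the left side, which becomes
\[
y^{-1}(D+1+4W)B_g=(1+4W)\,y\,\frac d{dW}(WP_g).
\]
For $g=2$ the right side is $2D(3D-2)(W/y)=2W(1+4W)y$, so $P_2=W$. For $g\ge4$ it is
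\[
4\lambda^2\Big((D+2)(3D+4)(3D+2)B_{g-2}+\sum_{\substack{h+k=g\\h,k\ge2}}(3D+2)B_h\cdot(3D+2)B_k\Big).
\]
Now \eqref{e:L} and $\lambda^2y^4=W^2(1+4W)y$ give \eqref{e:P}.

The part of Lemma~\ref{l:ric} with $g=1$ is $E_1=\lambda E_1^2+3r$. Hence $(1-2\lambda E_1)^2=1-12\lambda r=1/y$. This gives the formula for $E_1$, and $(D+1)E_1=\lambda^{-1}D(\lambda E_1)=3y(1+2z)$. For $g\ge2$ the lemma reads
\[
y^{-1/2}E_g=2\delta_{g2}+\lambda(3D+2)(4E_{g-1}+6B_{g-1})+\lambda\sum_{\substack{h+k=g+1\\h,k\ge2}}E_hE_k.
\]
For $g=2$ the right side is $2+2(3D-1)(1-y^{-1/2})=y^{1/2}(2+12W)$, so $Q_2=2+12W$. For $g\ge3$, \eqref{e:L} turns the equation into \eqref{e:Q}.
\end{proof}

\end{document}
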